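\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\CBB}{CBB}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\newcommand{\cang}{\widetilde{\angle}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[An intrinsic proof of the inradius estimate]{An intrinsic proof of the inradius estimate for convex domains in 2-dimensional Alexandrov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short intrinsic proof of Drach's sharp lower bound for the inradius of a $\lambda$-convex domain in a 2-dimensional Alexandrov space of curvature bounded below, including the equality case. The proof estimates the angle under which the boundary is seen from the center of an inscribed ball. It uses no embedding or rigidity theorems for convex surfaces.
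\end{abstract}

\maketitle

\section*{Introduction and statement of the results}

How thin can a convex domain of given perimeter be if its boundary has curvature at least $\lambda>0$? The answer is that a lune, bounded by two arcs of curvature $\lambda$, has the smallest inscribed ball. In the Euclidean plane this is due to Milka (see the account in \cite{DT}). Drach \cite{Dr18} proved it in all two-dimensional Alexandrov spaces of curvature bounded below. The purpose of this note is to give a simpler proof of Drach's theorem.

The proof in \cite{Dr18} has two stages. Constant curvature is treated by symmetrization and Blaschke's rolling theorem. The general case is reduced to it by a construction of Borisenko \cite{Bor}. One doubles the domain, realizes the double as a convex surface by Alexandrov's embedding theorem, and deduces from the rigidity theorems of Pogorelov and Milka that the seam is a plane curve. One then shows that this curve is $\lambda$-convex in its plane. Drach and Tatarko \cite{DT} later found another argument for constant curvature, valid in all dimensions. As far as we know, the only route to Alexandrov spaces has remained the one through embedding and rigidity.

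Of these tools we keep only the doubling, which tells us that triangles in the domain obey the comparison inequalities. The idea is as follows. Let $4\ell$ be the perimeter of the lune with the same inradius as the domain. At most three radii of an inscribed ball, drawn to points of contact, cut the domain into sectors with angles at most $\pi$. A differential inequality shows that a sector of angle $\beta$ contains at most $2\ell\beta/\pi$ of the boundary length. The angles add up to at most $2\pi$, so the perimeter is at most $4\ell$. The signs of the curvature need no separate treatment.

Several ingredients have predecessors. Fixing the inradius and comparing the boundary with its radial projection is the strategy of Drach and Tatarko \cite{DT,DT2} in constant curvature. Petrunin \cite{Pet07} also bounds the boundary of an Alexandrov space by viewing it from a farthest point. Lemma~\ref{lem:dev} is a version of Alexandrov's development of a curve (see \cite{AKP}). Inequality \eqref{eq:angle} is a non-smooth form of the angle comparison theorem of Borisenko and Drach \cite{BD1,BD2}. Ma and Ma \cite{MM} flatten inscribed polygons with a different system of comparison triangles, and bound the perimeter in terms of the angle at a corner.

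We now fix the notation; for background see \cite{Al48,BBI,AKP}. Let $M$ be a two-dimensional $\CBB(\kappa)$ space, that is, an Alexandrov space of curvature $\ge\kappa$, and let $M^2(\kappa)$ be the model plane of curvature $\kappa$. Let $D\subset M$ be a closed topological disk with rectifiable boundary $\gamma$. We equip $D$ with its intrinsic metric $|pq|$. This changes neither lengths of curves nor distances to $\gamma$. In particular, it does not change the \emph{inradius}
\[
r=\max_{p\in D}\min_{q\in\gamma}|pq|.
\]

Inscribe a broken geodesic of $D$ in a subarc of $\gamma$, and let $\alpha_i$ be the angles at its inner vertices, measured on the side facing away from the subarc. The \emph{swerve} of the subarc is the limit of $\sum(\pi-\alpha_i)$ as the mesh tends to zero. (It is customary to add the two angles between the subarc and the extreme links; these tend to zero.)

\begin{definition}
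The disk $D$ is \emph{$\lambda$-convex}, where $\lambda>0$, if the swerve of each subarc of $\gamma$ is at least $\lambda$ times its length.
\end{definition}

\begin{definition}
A \emph{$\lambda$-convex lune}, or simply a \emph{lune}, is a compact convex domain in $M^2(\kappa)$ whose boundary consists of two equally long arcs, its \emph{sides}, of constant geodesic curvature $\lambda$.
\end{definition}

Put $\mu=\lambda^2+\kappa$. Up to congruence there is one lune of each perimeter $L>0$ if $\mu\le0$. If $\mu>0$, there is one for each $L\in(0,2\pi/\sqrt\mu\,]$, and the largest is a round disk. We write $\rho_\lambda(L)$ for the inradius of the lune of perimeter $L$.

\begin{theorem}[Drach \cite{Dr18}]\label{thm:main}
Let $D$ be a $\lambda$-convex closed topological disk in a two-dimensional $\CBB(\kappa)$ space, with perimeter $L$ and inradius $r$. Then $\rho_\lambda(L)$ is defined and
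\[
r\ge\rho_\lambda(L),
\]
with equality exactly when $D$ is isometric to a $\lambda$-convex lune in $M^2(\kappa)$.
\end{theorem}

The bound can be written as a single formula. Let $\sn_\kappa$ solve $y''+\kappa y=0$ with $y(0)=0$ and $y'(0)=1$, and put $\cs_\kappa=\sn_\kappa'$ and $\ct_\kappa=\cs_\kappa/\sn_\kappa$. We omit the index when it is $\kappa$. The function $\ct$ strictly decreases on $(0,\pi/\sqrt\kappa)$, where $\pi/\sqrt\kappa=\infty$ for $\kappa\le0$.

\begin{theorem}[Explicit form]\label{thm:explicit}
Under the same assumptions, and with the same equality case,
\[
\kappa+\lambda\ct r\le\frac1{2\sn_\mu^2(L/8)}.
\]
\end{theorem}

\begin{remark}
Solving for $r$ gives the five estimates of \cite[Theorem 2]{Dr18}; for example, $\lambda r\ge1-\cos(\lambda L/4)$ when $\kappa=0$. When $\kappa=-k^2$ and $\lambda<k$, one gets
\[
r\ge\frac1{2k}\log\frac{(k+\lambda)(C-\lambda/k)}{(k-\lambda)(C+\lambda/k)},\qquad C=\cosh\frac{L\sqrt{k^2-\lambda^2}}4 .
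\]
Thus the factor $(C+1)^2$ in the arXiv version of \cite{Dr18} should read $(C+\lambda/k)^2$.
\end{remark}

\section*{Proof of the results}

We first list what we take from the general theory. The following special case of Alexandrov's gluing theorem does not involve $\lambda$.\footnote{If $M$ has a boundary, first replace $M$ by its double, which is again $\CBB(\kappa)$; see \cite{Pet97}.}

\begin{theorem}[Alexandrov \cite{Al48}; see also {\cite[Theorem A]{Bor}}]\label{thm:glue}
If every subarc of $\gamma$ has non-negative swerve, then two copies of $D$ glued along $\gamma$ form a closed $\CBB(\kappa)$ surface.\qed
\end{theorem}

We use four textbook properties of such surfaces \cite{Al48,BBI,AKP}. Here $\cang xoy$ denotes the angle at $\tilde o$ of the comparison triangle $\tilde x\tilde o\tilde y$ in $M^2(\kappa)$, for triangles of perimeter less than $2\pi/\sqrt\kappa$.

\begin{enumerate}
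\item[(P1)] We have $\angle xoy\ge\cang xoy$, and $\cang xoy$ does not decrease when $x$ and $y$ slide towards $o$ along shortest paths. If $z$ lies on a shortest path $xy$, then $\cang xoy\ge\cang xoz+\cang zoy$ (Alexandrov's lemma). No triangle has perimeter greater than $2\pi/\sqrt\kappa$.
\item[(P2)] If two shortest paths from one point have the same direction, or meet again at an inner point of one of them, then one contains the other.
\item[(P3)] The directions at a point form a circle of length at most $2\pi$, in which the directions of shortest paths are dense. The angle of a sector between two shortest paths is the length of the corresponding arc of this circle.
\item[(P4)] Along a shortest path leaving a point $o$, the distance to a compact set $K\not\ni o$ has initial derivative $-\cos\alpha$. Here $\alpha$ is the least angle between this path and a shortest path from $o$ to $K$.
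\end{enumerate}

Folding the double onto $D$ preserves lengths, so shortest paths of $D$ are shortest in the double. If such a path has an inner point on $\gamma$, then it lies in $\gamma$. Indeed, reflecting the part on either side of that point gives another shortest path, which coincides with the first by (P2).

Fix a point $o\in D$ at distance $r$ from $\gamma$. Call a shortest path in $D$ from $o$ to any point of $\gamma$ a \emph{spoke}. By the above, a spoke meets $\gamma$ only at its end, and it cannot be prolonged as a shortest path in $D$. By (P2), spokes with different ends meet only at $o$. So they cut $D$ into sectors, in the cyclic order of their ends.

Parametrize $\gamma$ by arc length, with period $L$, and put
\[
f(s)=|o\gamma(s)|\ge r.
\]
Note that $f<\pi/\sqrt\kappa$, by the perimeter bound for the triangle formed by $o$, $\gamma(s)$ and the mirror image of $o$.

Finally, recall the equations of a unit speed curve in $M^2(\kappa)$ in polar coordinates $(f,\theta)$. If the curve runs counterclockwise and has geodesic curvature $c$, then
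\begin{equation}\label{eq:polar}
f'=\sin\psi,\qquad \theta'=\frac{\cos\psi}{\sn f},\qquad \psi'=\ct f\,\cos\psi-c,
\end{equation}
where $\psi\in[-\pi/2,\pi/2]$ is the signed angle between the radial direction and the outer normal.

The first lemma describes a lune of perimeter $4\ell$. In polar coordinates about its center, let $f_0,\theta_0,\psi_0$ be the functions \eqref{eq:polar} on $[0,\ell]$ for the arc from the midpoint of a side to the end of that side. By symmetry, $\psi_0(0)=0$, and $\theta_0$ increases from $0$ to $\pi/2$.

\begin{lemma}\label{lem:lune}
The inradius of the lune is $r_0=f_0(0)$, and
\begin{equation}\label{eq:lune}
\kappa+\lambda\ct r_0=\frac1{2\sn_\mu^2(\ell/2)}.
\end{equation}
In particular, $\rho_\lambda$ is continuous, strictly increasing, and tends to $0$ at $0$. Unless the lune is a round disk, $f_0$ and $\psi_0$ are strictly increasing, $\ct f_0>0$, and $\theta_0$ is strictly concave.
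\end{lemma}

\begin{proof}
Let $z$ be $\sn$ of the signed distance to the axis through the ends of the sides. Its Hessian is $-\kappa z$ times the metric. Let $w$ be its derivative along the inner normal of our arc. Along the arc, $z''=-\kappa z+\lambda w$ and $w'=-\lambda z'$, so $z'''=-\mu z'$. At the initial point $z=\sn r_0$, $z'=0$ and $w=-\cs r_0$. Hence
\[
z(u)=\sn r_0-2(\kappa\sn r_0+\lambda\cs r_0)\sn_\mu^2(u/2),
\]
and $z(\ell)=0$ is \eqref{eq:lune}. The right side of \eqref{eq:lune} exceeds $\mu$, except for the round disk, where all is clear. So we may assume that $\ct r_0>\lambda$.

Put $X=\sin\psi_0$ and $Y=\cs f_0\cos\psi_0-\lambda\sn f_0$. Equations \eqref{eq:polar} with $c=\lambda$ give $X'=Y\theta_0'$ and $Y'=-X\theta_0'$. Therefore
\[
\sin\psi_0=(\cs r_0-\lambda\sn r_0)\sin\theta_0 .
\]
So $\psi_0$ strictly increases from $0$, and then $f_0$ strictly increases too. Also $\ct f_0\cos\psi_0=\psi_0'+\lambda>0$. Thus $\sn f_0$ increases, and $\theta_0'=\cos\psi_0/\sn f_0$ strictly decreases. Since $f_0\ge r_0$ and $0\le z\le\sn r_0$ on the arc, the lune contains a disk of radius $r_0$ and lies within distance $r_0$ of its axis. Its inradius is therefore $r_0$.
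\end{proof}

The second lemma says that $\gamma$ satisfies \eqref{eq:polar} with $c\ge\lambda$ in an integral sense.

\begin{lemma}\label{lem:dev}
There are an $L$-periodic function $\psi\colon\mathbb R\to[-\pi/2,\pi/2]$ and a Lipschitz function $\theta$ such that $f'=\sin\psi$ and $\theta'=\cos\psi/\sn f$ almost everywhere, and
\begin{equation}\label{eq:psi}
\psi(t)-\psi(s)\le\int_s^t(\ct f\,\cos\psi-\lambda)\qquad\text{for all }s<t.
\end{equation}
Moreover, put $s_i=iL/2^n$ and $p_i=\gamma(s_i)$. Along a subsequence of the indices $n$,
\begin{equation}\label{eq:theta}
\sum_{s<s_i<s_{i+1}<t}\cang p_iop_{i+1}\longrightarrow\theta(t)-\theta(s)\qquad\text{for all }s<t.
\end{equation}
\end{lemma}

\begin{proof}
Join consecutive points $p_i$ by shortest paths in $D$, and let $\alpha_i$ be the inner angle of this polygon at $p_i$. This sector does not overlap its mirror image in the double, so $\alpha_i\le\pi$ by (P3). For large $n$, each side either lies in $\gamma$ or cuts off a small disk not containing $o$. By (P2), a spoke to $p_i$ meets the two adjacent sides only at $p_i$. It therefore divides the angle $\alpha_i$, and (P1) gives
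\begin{equation}\label{eq:vertex}
\cang op_ip_{i-1}+\cang op_ip_{i+1}\le\alpha_i .
\end{equation}

For $s\in[s_i,s_{i+1})$, move with constant speed $v_n\le1$ along the side $\tilde p_i\tilde p_{i+1}$ of the comparison triangle $\tilde o\tilde p_i\tilde p_{i+1}$. Let $f_n(s)$ be the distance to $\tilde o$, and let $\psi_n(s)$ be the angle in \eqref{eq:polar}. Since $c=0$, on this interval we have
\begin{equation}\label{eq:side}
f_n'=v_n\sin\psi_n,\qquad \cang p_iop_{i+1}=\int_{s_i}^{s_{i+1}}\frac{v_n\cos\psi_n}{\sn f_n},
\end{equation}
and $\psi_n'=v_n\ct f_n\cos\psi_n$. At $s_i$ the function $\psi_n$ jumps from $\pi/2-\cang op_ip_{i-1}$ to $\cang op_ip_{i+1}-\pi/2$. So \eqref{eq:vertex} yields
\begin{equation}\label{eq:discrete}
\psi_n(t)-\psi_n(s)\le\int_s^t v_n\ct f_n\,\cos\psi_n-\sum_{s<s_i\le t}(\pi-\alpha_i).
\end{equation}

Now let $n\to\infty$. The $1$-Lipschitz functions $f_n$ agree with $f$ at the points $s_i$, so $f_n\to f$ uniformly. The perimeters of the polygons tend to $L$, so $v_n\to1$ in $L^1[0,L]$. By \eqref{eq:discrete}, there is a constant $A$ such that all the functions $\psi_n(s)-As$ are non-increasing. By Helly's selection theorem, a subsequence of $\psi_n$ converges everywhere to a function $\psi$. By $\lambda$-convexity, applied to subarcs with dyadic ends, the lower limit of the sum in \eqref{eq:discrete} is at least $\lambda(t-s)$. It remains to put $\theta(t)=\int_0^t\cos\psi/\sn f$ and to apply dominated convergence in \eqref{eq:side} and \eqref{eq:discrete}.
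\end{proof}

Consider a sector of $D$ bounded by spokes and by the arc $\gamma[s,t]$, where $0\le t-s\le L$. Let $\beta$ be its angle at $o$. Spokes to the points $p_i$ subdivide it, so (P1), (P3) and \eqref{eq:theta} give
\begin{equation}\label{eq:sector}
\beta\ge\theta(t)-\theta(s).
\end{equation}
The last lemma shows that, starting from a point of contact, $\theta$ grows at least as fast as it does for the lune.

\begin{lemma}\label{lem:comp}
Suppose that the lune of Lemma~\ref{lem:lune} has inradius $r$ and is not a round disk. If $f(a)=r$, then for almost every $u\in(0,\ell)$
\[
\theta'(a\pm u)\ge\theta_0'(u),\quad\text{with equality only if } f(a\pm u)=f_0(u).
\]
\end{lemma}

\begin{proof}
Define an increasing function $\Psi\ge0$ on $[r,f_0(\ell)]$ by $\Psi\circ f_0=\psi_0$. It is continuous, and inside the interval it is smooth and satisfies $\Psi'(x)\sin\Psi(x)=\ct x\cos\Psi(x)-\lambda$, by \eqref{eq:polar}. We claim that
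\begin{equation}\label{eq:angle}
|\psi|\le\Psi(f)\quad\text{wherever } f<f_0(\ell).
\end{equation}
Replacing $f(s),\psi(s)$ by $f(-s),-\psi(-s)$ preserves both \eqref{eq:psi} and $f'=\sin\psi$. So it is enough to show that $g=\psi-\Psi(f)$, defined where $f<f_0(\ell)$, is nowhere positive.

By \eqref{eq:psi}, if $g$ is positive at a point, then it is positive immediately to the left of that point. Suppose that $g(t)>0$, and let $(s,t]$ be the largest interval of this form on which $g$ is defined and positive. There $\psi>0$, so $f$ strictly increases. Since $f$ is periodic, $s$ is finite. Almost everywhere on $(s,t)$,
\[
\ct f\,\cos\psi-\lambda\le\ct f\,\cos\Psi(f)-\lambda=\Psi'(f)\sin\Psi(f)\le\Psi'(f)\sin\psi=(\Psi\circ f)'.
\]
Now \eqref{eq:psi} gives $g(s)\ge g(t)>0$, contrary to the maximality of the interval. This proves \eqref{eq:angle}.

The function $\sigma=f_0^{-1}(\min\{f,f_0(\ell)\})$ is continuous. Where $0<\sigma<\ell$, it is locally Lipschitz, with $|\sigma'|=|\sin\psi|/\sin\Psi(f)\le1$. Hence $\sigma$ is $1$-Lipschitz. Since $\sigma(a)=0$, we get $f(a\pm u)\le f_0(u)$, and then $|\psi(a\pm u)|\le\psi_0(u)$ by \eqref{eq:angle}. The lemma follows, because $\theta'=\cos\psi/\sn f$ and $\sn$ strictly increases on $[r,f_0(\ell)]$.
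\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A) \emph{The inequality.} Since $\rho_\lambda$ increases, it suffices to find a lune $\Lambda$ of inradius $r$ and perimeter at least $L$.

First suppose that $\ct r\le\lambda$. Then the integrand in \eqref{eq:psi} is non-positive, while its integral over a period is non-negative. Hence $\ct r=\lambda$, $f\equiv r$, and $\psi=0$ almost everywhere. Applying \eqref{eq:sector} to $D$ cut along one spoke, we get $L\le2\pi\sn r$. So we can take for $\Lambda$ the round disk of radius $r$.

Now let $\ct r>\lambda$. If no lune has inradius $r$, then by Lemma~\ref{lem:lune} we have $\mu\le0$, and $r$ exceeds all values of $\rho_\lambda$. In that case the inequality holds and is strict. Otherwise, let $\Lambda$ be the lune of inradius $r$ and let $4\ell$ be its perimeter. It is not a round disk.

Let $V$ be the closed set of directions at $o$ of the spokes of length $r$. Since $o$ maximizes the distance to $\gamma$, (P3) and (P4) show that every direction is within $\pi/2$ of $V$. So the gaps of $V$ have length at most $\pi$. Choose one element of $V$. If the circle of directions is longer than $\pi$, travel a distance $\pi$ from this element, and choose also the nearest element of $V$ on either side of the point reached. The spokes in these directions, at most three in number, cut $D$ into sectors with angles at most $\pi$.

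Let one of these sectors have angle $\beta$ and a boundary arc of length $m$. Apply Lemma~\ref{lem:comp} at both ends of the arc. Suppose that $m>2\ell$. Then the two end pieces of length $\ell$ already contribute at least $2\theta_0(\ell)=\pi$ to the right side of \eqref{eq:sector}. So $\cos\psi=0$ almost everywhere on the middle piece. This is impossible, because \eqref{eq:psi} would make $\psi$ strictly decreasing there. Thus $m\le2\ell$, and \eqref{eq:sector}, Lemma~\ref{lem:comp} and the concavity of $\theta_0$ give
\begin{equation}\label{eq:key}
\beta\ge2\theta_0\Bigl(\frac m2\Bigr)\ge\frac{\pi m}{2\ell}.
\end{equation}
Summing over the sectors, we obtain $2\pi\ge\pi L/(2\ell)$, that is, $L\le4\ell$.

\smallskip
B) \emph{The equality case.} Lunes give equality by definition. Conversely, let $r=\rho_\lambda(L)$, so that $\Lambda$ has perimeter $L$. Then the curve with polar coordinates $(f(s),\theta(s))$ is a unit speed parametrization of $\partial\Lambda$. For the round disk this was shown above. Otherwise, equality holds throughout \eqref{eq:key} for every sector. Strict concavity forces $m\in\{0,2\ell\}$, and Lemma~\ref{lem:comp} identifies $f$ and $\theta'$ with $f_0$ and $\theta_0'$ on each of the four half-arcs.

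In particular, $\theta$ increases by $2\pi$ over a period. Applying \eqref{eq:sector} to two complementary sectors, we see that it is always an equality. So the circle of directions at $o$ has length $2\pi$, and the spoke to $\gamma(s)$ is unique and has angular coordinate $\theta(s)$. Every direction is thus the direction of a spoke. Since spokes cannot be prolonged, (P2) shows that they cover $D$. Matching polar coordinates therefore defines a bijection $\Lambda\to D$. It does not increase distances, because $\cang xoy\le\angle xoy$. As $\Lambda$ is compact, it is a homeomorphism. To see that it is an isometry, we must show that $\cang xoy\ge\angle xoy$ for all $x,y\in D\setminus\{o\}$.

This is clear if a shortest path $xy$ passes through $o$. Otherwise the angular coordinate varies continuously along the path. After exchanging $x$ and $y$ if necessary, it goes from $\theta(s)$ to $\theta(t)$ with $s\le t$. For $s<s_i<t$, let $x_i$ be the first point of the path at which it equals $\theta(s_i)$. These points occur in order, and $x_i$ lies on the spoke to $p_i$. Since $\ct f>0$, all triangles in $D$ with a vertex at $o$ have perimeter less than $2\pi/\sqrt\kappa$. By (P1) and \eqref{eq:theta},
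\[
\cang xoy\ge\sum\cang x_iox_{i+1}\ge\sum\cang p_iop_{i+1}\longrightarrow\theta(t)-\theta(s)\ge\angle xoy .
\]
Hence $D$ is isometric to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Combine Theorem~\ref{thm:main} with \eqref{eq:lune} for $\ell=L/4$, and recall that $\ct$ strictly decreases.
\end{proof}

\section*{Concluding remarks and open questions}

Two companion problems in dimension two are posed in \cite{Dr18}. The first is whether lunes also minimize the inradius among $\lambda$-convex domains of given area in $\CBB(\kappa)$ spaces. Our argument does not decide this. It controls only the part of $D$ covered by spokes, and in general that is not all of $D$.

The second is whether lunes maximize $R=\min_{p\in D}\max_{q\in\gamma}|pq|$ for a given perimeter. In $\CBB(\kappa)$ spaces they need not. Let $D$ be the unit disk about the apex of a flat cone of total angle $\pi$. It is $1$-convex and has perimeter $\pi$. A point at distance $t$ from the apex is at distance $\sqrt{1+t^2}$ from the opposite boundary point, so $R=1$. The Euclidean $1$-convex lune of perimeter $\pi$ has $R=1/\sqrt2$.

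\end{document}
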